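\documentclass[]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Semigroups on BMOA and von Neumann Algebras]
{Strongly Continuous Semigroups on BMOA and von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47D06; Secondary: 30H35, 46L10, 47B33}
\keywords{Operator semigroups, BMOA, von Neumann algebras, Lotz's theorem.}

\begin{abstract}
We study arbitrary strongly continuous semigroups of operators on a space $X$, when $X$ is BMOA or a von Neumann algebra. Lotz's theorem, that every generator on $L^\infty$ or $H^\infty$ is bounded, fails in this setting. We show that it holds modulo Hilbert space: every generator satisfies $\|Ax\|\le C\|x\|+\|JAx\|$ for some bounded operator $J$ from $X$ into a Hilbert space. It follows that the Hilbert space theorems of Gomilko--Shi--Feng, Gearhart--Pr\"uss, You and Borichev--Tomilov are valid on $X$. We also characterize strong continuity for adjoint semigroups on BMOA, and show that every bounded group on $X$ is a bounded perturbation of a group on a Hilbert direct summand. In contrast, maximal regularity fails on BMOA and on $\mathcal L(\ell^2)$.
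\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex Banach space and $\mathcal L(X)$ the algebra of bounded operators on $X$. A family $\{T_t\}_{t\ge0}\subset\mathcal L(X)$ is a strongly continuous semigroup, or $C_0$-semigroup, if:
\begin{enumerate}
\item[(S1)] $T_0=I$;
\item[(S2)] $T_{s+t}=T_sT_t$ for $s,t\ge0$;
\item[(S3)] $\|T_tx-x\|\to0$ as $t\to0^+$, for each $x\in X$.
\end{enumerate}
Its generator is $Ax=\lim_{t\to0^+}(T_tx-x)/t$, defined on the set $D(A)$ where the limit exists. The generator is bounded exactly when $\|T_t-I\|=O(t)$. We write $\rho(A)$ for its resolvent set and $R(z)=(z-A)^{-1}$.

On spaces of analytic functions in the unit disk $\D$, the most studied examples are the composition semigroups $T_tf=f\circ\phi_t$ of Berkson and Porta \cite{BP}. They are strongly continuous on $H^p$ for $1\le p<\infty$. On the endpoint spaces $H^\infty$, BMOA and the Bloch space $\B$, condition (S3) is much more restrictive. The picture so far is this:
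\begin{enumerate}
\item[(i)] Every $C_0$-semigroup on a Grothendieck space with the Dunford--Pettis property has a bounded generator. This is Lotz's theorem \cite{Lo}; see also \cite[Section 6.4]{GK}. It applies to $L^\infty$, $H^\infty$ and $\B$, and rules out nontrivial composition semigroups on the last two \cite{Bla}.
\item[(ii)] Anderson, Jovovic and Smith \cite{AJS} showed that no nontrivial composition semigroup is strongly continuous on BMOA. The same is true of weighted composition semigroups over a nontrivial flow \cite{GSY}. The subspace on which (S3) does hold is studied in \cite{CD} and \cite{CM}.
\item[(iii)] The conclusion of Lotz's theorem is false for BMOA and for $\mathcal L(\ell^2)$. The lacunary series in the first, and the matrices supported on one row in the second, form a complemented Hilbert space, on which any semigroup can be placed.
\end{enumerate}

The proofs of (ii) test the semigroup on Blaschke products, and so depend on the form of the operators. They leave open what takes the place of (i) for general semigroups on BMOA. Our first result answers this question: the failure of Lotz's theorem is always controlled by a Hilbert space. The same answer holds for noncommutative $L^\infty$ spaces.

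\begin{thm}\label{main}
Let $X$ be BMOA or a von Neumann algebra, and let $\{T_t\}$ be a $C_0$-semigroup on $X$ with generator $A$. There are a constant $C$ and a bounded operator $J$ from $X$ into a Hilbert space such that
\begin{align}
\|T_tx-x\|&\le Ct\|x\|+\|J(T_tx-x)\|, && x\in X,\ 0\le t\le1,\label{mainT}\\
\|Ax\|&\le C\|x\|+\|JAx\|, && x\in D(A).\label{mainA}
\end{align}
\end{thm}

No positivity, contractivity or weak$^*$ continuity is assumed. Plancherel's theorem is not available for functions with values in $X$, since $X$ contains $\ell^\infty$ unless it is finite dimensional. Theorem \ref{main} restores enough of it to carry over four basic theorems on Hilbert space semigroups.

\begin{thm}\label{hilbert}
Let $X$ be BMOA or a von Neumann algebra, and let $A$ be a closed, densely defined operator on $X$.
\begin{enumerate}
\item[(a)] $A$ generates a $C_0$-semigroup if and only if, for some $\omega\in\R$, the half-plane $\re z>\omega$ lies in $\rho(A)$ and
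$$
\sup_{a>\omega}\,(a-\omega)\int_{\R}\big(\|R(a+i\xi)x\|^2+\|R(a+i\xi)^*x^*\|^2\big)\,d\xi<\infty
$$
for all $x\in X$ and $x^*\in X^*$.
\end{enumerate}
Suppose now that $A$ generates $\{T_t\}$, and let $\omega_0=\lim_{t\to\infty}t^{-1}\log\|T_t\|$.
\begin{enumerate}
\item[(b)] For $t>0$, we have $e^{tz}\in\rho(T_t)$ if and only if the resolvent of $A$ exists and is bounded on $z+(2\pi i/t)\mathbb Z$. In particular, $\omega_0$ is the infimum of all $\omega$ such that the resolvent exists and is bounded on $\re z>\omega$.
\item[(c)] Let $a>\omega_0$. Then $t\mapsto T_t$ is norm continuous on $(0,\infty)$ if and only if $\|R(a+i\xi)\|\to0$ as $|\xi|\to\infty$.
\item[(d)] Let $\{T_t\}$ be bounded, $i\R\subset\rho(A)$ and $\alpha>0$. Then $\|T_tA^{-1}\|=O(t^{-1/\alpha})$ as $t\to\infty$ if and only if $\|R(i\xi)\|=O(|\xi|^\alpha)$ as $|\xi|\to\infty$.
\end{enumerate}
\end{thm}

On Hilbert space, (a) is due to Gomilko \cite{Go} and Shi and Feng \cite{SF}, (b) to Gearhart \cite{Ge} and Pr\"uss \cite{Pr}, (c) to You \cite{You}, and (d) to Borichev and Tomilov \cite{BT}. These are not theorems about general Banach spaces: for counterexamples to (b), (c) and (d) see \cite{EN}, \cite{Mat} and \cite{BT}. Theorems \ref{main} and \ref{hilbert} are invariant under isomorphism. By the work of Maurey \cite{Ma}, they therefore also hold for BMO of the circle or of $\R^n$, and for dyadic BMO.

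Call a semigroup on BMOA \emph{adjoint} if it is the adjoint of a $C_0$-semigroup on $H^1$. Its weak$^*$ generator is the adjoint of the generator on $H^1$. All composition semigroups are adjoint. For this class $J$ can be taken to be a multiple of the inclusion into $H^2$, and (\ref{mainA}) becomes a criterion.

\begin{thm}\label{adjoint}
An adjoint semigroup on BMOA with weak$^*$ generator $A$ is strongly continuous if and only if
\begin{equation}\label{crit}
\|Af\|_{\BMOA}\le C\big(\|f\|_{\BMOA}+\|Af\|_{H^2}\big),\qquad f\in D(A),
\end{equation}
for some constant $C$.
\end{thm}

The proof gives a functional analytic explanation of the theorem of \cite{AJS} in (ii); see Section \ref{adjsec}. The criterion also determines all $C_0$-semigroups of coefficient multipliers.

\begin{cor}\label{mult}
The formula $T_t(\sum c_nz^n)=\sum e^{t\lambda_n}c_nz^n$ defines a $C_0$-semigroup on BMOA if and only if $\sup_n\re\lambda_n<\infty$ and, outside a finite union of lacunary sets, $(\lambda_n)$ agrees with a coefficient multiplier of BMOA.
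\end{cor}

Thus, up to a bounded perturbation, every such semigroup arises from the construction in (iii). The same is true of all bounded groups, and more generally:

\begin{thm}\label{group}
Let $X$ be BMOA or a von Neumann algebra, and let $A$ generate a $C_0$-group on $X$ with
$$\int_\R\frac{\log^+\|T_t\|}{1+t^2}\,dt<\infty.$$
Then $X=X_0\oplus H_0$ and $A=B+(0\oplus A_0)$, where $H_0$ is isomorphic to a Hilbert space, $A_0$ generates a $C_0$-group on $H_0$, and $B\in\mathcal L(X)$.
\end{thm}

If every generator split in this way, then de Simon's maximal regularity theorem \cite{dS} could be added to the list in Theorem \ref{hilbert}. Our last result shows that it cannot, so Theorem \ref{main} cannot be improved to a splitting.

\begin{thm}\label{example}
On BMOA and on $\mathcal L(\ell^2)$ there is an analytic $C_0$-semigroup that has maximal $L^p$-regularity for no $p\in(1,\infty)$. Its generator is not of the form $B+(0\oplus A_0)$ with $B$ bounded and $A_0$ acting on a direct summand isomorphic to a Hilbert space.
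\end{thm}

This should be compared with the theorem of Kalton and Lancien \cite{KL} that maximal regularity fails on every non-Hilbertian space with an unconditional basis. Their examples are multipliers of Schauder decompositions. Corollary \ref{schauder} shows that multipliers of a Schauder decomposition cannot provide an example here.

Section \ref{background} collects the results we quote. Theorem \ref{main} is deduced in Section \ref{mainsec} from a theorem on strongly convergent sequences of operators. Section \ref{hilbsec} contains the proof of Theorem \ref{hilbert}, and Section \ref{adjsec} treats adjoint semigroups. Groups and the counterexample are in Section \ref{groupsec}.

\vskip .2in

{\it Notation for constants.} We write $a\lesssim b$, or $b\gtrsim a$, if $a\le Cb$ for a constant $C$. The constant may depend on the semigroup and on parameters that have been fixed, but never on the vectors being estimated.

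\section{Background}\label{background}

Let $m$ be normalized arc length on $\partial\D$, let $\|\cdot\|_p$ be the norm of $L^p=L^p(m)$, and let $P$ be the orthogonal projection of $L^2$ onto $H^2$. By Fefferman's theorem, $\BMOA=P(L^\infty)$; see \cite{Gar}. We use the norm
$$\|f\|_*=\inf\{\|a\|_\infty: Pa=f\}.$$
Then BMOA is the dual of $H^1$ under $\langle f,g\rangle=\int a\bar g\,dm$, where $Pa=f$. We have $\|f\|_2\le\|f\|_*\le\|f\|_\infty$, and
\begin{equation}\label{bloch}
(1-|z|^2)|f'(z)|\lesssim\|f\|_*,\qquad z\in\D.
\end{equation}
Let $\Gamma_f$ be the Hankel operator on $H^2$ with matrix $(\hat f(j+k))_{j,k\ge0}$, and put $h^\#(z)=\overline{h(\bar z)}$. Then $\|\Gamma_f\|\le\|f\|_*$, $\Gamma_f1=f$, and
\begin{equation}\label{hankel}
\langle f,gh\rangle=(\Gamma_fh^\#,g)_{H^2},\qquad g,h\in H^2.
\end{equation}

A set $\Lambda$ of nonnegative integers is a finite union of lacunary sets exactly when the sets $\Lambda\cap[2^k,2^{k+1})$ have bounded cardinality. Paley's theorem says that the coefficient projection onto such a set is bounded on BMOA, and that $\|\cdot\|_*$ and $\|\cdot\|_2$ are equivalent on its range.

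By Maurey's theorem \cite{Ma} and duality, BMOA is isomorphic to dyadic BMO. This is the space of families $(b_I)$, indexed by the dyadic subintervals of $[0,1]$, with finite norm
\begin{equation}\label{dyadic}
\sup_K\Big(\frac1{|K|}\sum_{I\subset K}|b_I|^2|I|\Big)^{1/2}.
\end{equation}

We need two theorems on von Neumann algebras, due to Pfitzner and Akemann respectively.

\begin{thm}\label{vn}
Let $M$ be a von Neumann algebra.
\begin{enumerate}
\item[(a)] \cite{Pf} Every weak$^*$ null sequence in $M^*$ is weakly null.
\item[(b)] \cite{Ak}, \cite[Lemma III.5.5]{Ta} If $\psi_j\to0$ weakly in the predual of $M$, and a bounded sequence $b_k\in M$ tends to $0$ in the $\sigma$-strong$^*$ topology, then $\sup_j|\psi_j(b_k)|\to0$.
\end{enumerate}
\end{thm}

If $\phi$ is a faithful normal positive functional, the hypothesis on the bounded sequence $b_k$ is equivalent to $\phi(b_k^*b_k+b_kb_k^*)\to0$.

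One implication in each part of Theorem \ref{hilbert} is known for all Banach spaces.

\begin{thm}\label{banach}
The following hold on any Banach space.
\begin{enumerate}
\item[(a)] The resolvent condition in Theorem \ref{hilbert}(a) is sufficient \cite{Go}, \cite{SF}. Those in (b) and (c) are necessary \cite{EN}, and so is the one in (d) \cite{BD}.
\item[(b)] Let $\{T_t\}$ be bounded, $i\R\subset\rho(A)$ and $\alpha>0$. If $\|R(i\xi)\|=O(|\xi|^\alpha)$, then $R(z)(-A)^{-\alpha}$ is bounded on $\re z>0$. If $\|T_t(-A)^{-\alpha}\|=O(1/t)$, then $\|T_tA^{-1}\|=O(t^{-1/\alpha})$.
\end{enumerate}
\end{thm}

The first assertion in (b) is \cite[Lemma 3.2]{LS} combined with the maximum principle, as in \cite[Lemma 2.3]{BT}; that proof makes no use of an inner product. The second is \cite[Proposition 3.1]{BEPS}.

Finally, the generator of an analytic semigroup has \emph{maximal $L^p$-regularity} if
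\begin{equation}\label{mr}
\|u'\|_{L^p(0,1;X)}\lesssim\|u'-Au\|_{L^p(0,1;X)}
\end{equation}
for all $u\in C^1([0,1];D(A))$ with $u(0)=0$. For $1<p<\infty$ this always holds on Hilbert space \cite{dS}. Both analyticity and maximal regularity are preserved when a bounded operator is added to $A$.

\section{Proof of Theorem \ref{main}}\label{mainsec}

\begin{thm}\label{seq}
Let $X$ be BMOA or a von Neumann algebra, and let $U_n$ be bounded operators from $X$ into a Banach space $Y$ such that $U_nx\to0$ for every $x\in X$. Given $\eps>0$, there are $N$ and a bounded operator $J$ from $X$ into a Hilbert space with
$$\|U_nx\|\le\eps\|x\|+\|Jx\|,\qquad x\in X,\ n\ge N.$$
\end{thm}

Jarchow \cite{Ja} characterized the weakly compact operators on a $C^*$-algebra by inequalities of this form, and convergent sequences of weakly compact operators are studied in \cite{BSW}. Our operators need not be weakly compact. The way the Grothendieck property enters below is taken from \cite{Lo}.

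\begin{proof}[Proof for von Neumann algebras]
Let $X=M$. We claim that there are $N$ and a positive functional $\phi$ on $M$ such that
\begin{equation}\label{state}
\|U_na\|\le\eps\quad\text{whenever}\quad n\ge N,\ \ \|a\|\le1,\ \ \phi(a^*a+aa^*)\le1.
\end{equation}
By homogeneity this gives $\|U_na\|\le\eps\|a\|+\eps\,\phi(a^*a+aa^*)^{1/2}$. The last term comes from a bounded positive sesquilinear form, so it has the form $\|Ja\|$.

Suppose the claim is false. We choose inductively $n_k\ge k$, elements $a_k$ of the unit ball of $M$, and functionals $\psi_k=U_{n_k}^*y_k^*$ with $\|y_k^*\|\le1$, so that
$$|\psi_k(a_k)|>\eps,\qquad\sum_{j<k}\phi_j(a_k^*a_k+a_ka_k^*)\le1/k.$$
Here $\phi_j=|\psi_j|+|\psi_j^*|$, and step $k$ uses the failure of (\ref{state}) for $N=k$ and the functional $k\sum_{j<k}\phi_j$. Since $|\psi_k(a)|\le\|U_{n_k}a\|$, the sequence $\psi_k$ is weak$^*$ null. By Theorem \ref{vn}(a) it is weakly null.

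Put $\phi=\sum_j2^{-j}\phi_j$, so that $\phi(a_k^*a_k+a_ka_k^*)\to0$, and let $e$ be the support of $\phi$ in the von Neumann algebra $M^{**}$. The projection $e$ dominates the left and right supports of each $\psi_j$. Hence $b_k=ea_ke$ satisfies $|\psi_k(b_k)|>\eps$. On the other hand $\phi$ is faithful and normal on $eM^{**}e$, and
$$\phi(b_k^*b_k+b_kb_k^*)\le\phi(a_k^*a_k+a_ka_k^*)\to0.$$
This contradicts Theorem \ref{vn}(b), applied to $eM^{**}e$.
\end{proof}

Theorem \ref{seq} does not pass to quotients in general. For example, if $2<p<\infty$ then $\ell^p$ is a quotient of $L^\infty$, and the conclusion fails for its tail projections. To reach BMOA we need a simultaneous version of Nehari's theorem. The next two lemmas are in the spirit of the $K$-closedness theorems for vector valued Hardy spaces \cite{Pi}, \cite{KX}, and the passage to square roots is an idea from \cite{Pi}.

\begin{lem}\label{root}
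Let $\|f\|_*\le1$, $g\in H^1$, and $|g|\le u+w$ with $u,w\ge0$ in $L^1$. Let $V\in H^2$ have real part $\sqrt w$ on $\partial\D$, with $V(0)$ real. Then $\|V\|_2^2\le2\|w\|_1$ and
$$|\langle f,g\rangle|\le4\|u\|_1+2\|V\|_2\|\Gamma_fV^\#\|_2.$$
\end{lem}

\begin{proof}
Define $U$ from $u$ in the same way. Conjugation is a contraction on $L^2$, so $\|U\|_2^2\le2\|u\|_1$ and $\|V\|_2^2\le2\|w\|_1$. We may assume $g\ne0$. Then $U+V$ has positive real part in $\D$, and so is outer. Since $|g|\le|U+V|^2$ on $\partial\D$, there is $b\in H^\infty$ with $\|b\|_\infty\le1$ and
$$g=b(U+V)^2=bU^2+b(2U+V)V.$$
Put $\gamma=\|\Gamma_fV^\#\|_2\le\|V\|_2$. By (\ref{hankel}),
$$|\langle f,g\rangle|\le\|U\|_2^2+(2\|U\|_2+\|V\|_2)\gamma\le2\|U\|_2^2+\gamma^2+\|V\|_2\gamma,$$
and the lemma follows.
\end{proof}

\begin{lem}\label{nehari}
Let $f_1,\dots,f_n$ lie in the unit ball of BMOA, let $\alpha_i>0$ have sum $1$, and suppose $\|\sum\alpha_i\Gamma_{f_i}^*\Gamma_{f_i}\|\le\delta^2$ with $\delta>0$. Then there are $a_i\in L^\infty$ with
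$$Pa_i=f_i,\qquad\|a_i\|_\infty\le4,\qquad\sum\alpha_i|a_i|\le4\delta\ \text{ a.e.}$$
\end{lem}

\begin{proof}
Define a seminorm on $(L^1)^n$ by
$$q(g_1,\dots,g_n)=\inf\Big\{4\sum\alpha_i\|u_i\|_1+4\delta\|w\|_1:\ u_i,w\ge0,\ |g_i|\le u_i+w\Big\}.$$
The Cauchy--Schwarz inequality gives $\sum\alpha_i\|\Gamma_{f_i}V^\#\|_2\le\delta\|V\|_2$ for all $V\in H^2$. So, by Lemma \ref{root}, the conjugate linear functional $\sum\alpha_i\langle f_i,g_i\rangle$ on $(H^1)^n$ is dominated by $q$. By the Hahn--Banach theorem it has an extension $\sum\alpha_i\int a_i\bar g_i\,dm$ to $(L^1)^n$ that is dominated by $q$. Thus $Pa_i=f_i$. Taking $w=0$ shows that $\|a_i\|_\infty\le4$. Taking $g_i=w\operatorname{sgn}a_i$ and $u_i=0$ gives the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seq} for BMOA]
Apply (\ref{state}) to the operators $U_nP$ on $L^\infty$, obtaining $N$ and $\phi$. We may assume $\phi\neq0$. Let
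$$\mathcal E=\{f:\ \|f\|_*\le1,\ \|U_nf\|>4\eps\text{ for some }n\ge N\}.$$
If $Pa\in\mathcal E$ and $\|a\|_\infty\le4$, then (\ref{state}), applied to $a/4$, shows that $\phi(|a|^2)>8$. Hence $\phi(|a|)>2$.

Put $\delta=1/(2\|\phi\|)$. Every convex combination of the operators $\Gamma_f^*\Gamma_f$, $f\in\mathcal E$, has norm greater than $\delta^2$. Indeed, otherwise Lemma \ref{nehari} would give
$$2<\phi\Big(\sum\alpha_i|a_i|\Big)\le4\delta\|\phi\|=2.$$
By the Hahn--Banach theorem there is a bounded hermitian functional $\psi$ on $\mathcal L(H^2)$ with $\psi(\Gamma_f^*\Gamma_f)\ge1$ for $f\in\mathcal E$. Replacing $\psi$ by its positive part, we may assume it is positive. Choose $J$ with
$$\|Jf\|=\big(\sup_n\|U_n\|\big)\,\psi(\Gamma_f^*\Gamma_f)^{1/2}.$$
If $\|f\|_*=1$ and $n\ge N$, then either $\|U_nf\|\le4\eps$, or $f\in\mathcal E$ and $\|U_nf\|\le\|Jf\|$. This proves the theorem, with $4\eps$ in place of $\eps$.
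\end{proof}

Taking $U_n=I-P_n$ and $\eps=1/2$ gives the following.

\begin{cor}\label{schauder}
Let $X$ be BMOA or a von Neumann algebra. If projections $P_n$ on $X$ converge strongly to $I$, then $\ker P_n$ is isomorphic to a Hilbert space for all large $n$. In particular, every Schauder decomposition of $X$ has a Hilbertian tail.
\end{cor}

\noindent{\bf\em Proof of Theorem \ref{main}:}
The operators $I-nR(n)$, defined for large $n$, tend strongly to $0$. By Theorem \ref{seq} with $\eps=1/2$, we have $\|x\|\le2n\|R(n)x\|+2\|Jx\|$ for some $n$ and $J$. If $R=R(\lambda)$ for any fixed $\lambda\in\rho(A)$, the resolvent identity gives $\|R(n)x\|\lesssim\|Rx\|$. After renaming $J$,
\begin{equation}\label{G}
\|x\|\le C\|Rx\|+\|Jx\|,\qquad x\in X.
\end{equation}
The operator $AR$ is bounded, and $R(T_tx-x)=\int_0^tT_sARx\,ds$. So (\ref{mainT}) and (\ref{mainA}) follow on applying (\ref{G}) to $T_tx-x$ and to $Ax$.
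\hfill$\square$

\medskip

We will also use the iterated form of (\ref{G}):
\begin{equation}\label{Gn}
\|x\|\le C^n\|R^nx\|+\sum_{j<n}C^j\|JR^jx\|,\qquad n\ge1.
\end{equation}

\section{Proof of Theorem \ref{hilbert}}\label{hilbsec}

We follow the outline of the Hilbert space proofs. Wherever they use Plancherel's theorem, we use it for the term in (\ref{G}) containing $J$. The other term gains decay from the identity
\begin{equation}\label{res}
RR(z)=\frac{R-R(z)}z,\qquad R=R(0).
\end{equation}
In this section we always normalize so that $0\in\rho(A)$, and $R$ means $R(0)$. The Fourier transform is $\hat u(\xi)=\int e^{-i\xi s}u(s)\,ds$, and functions on $[0,\infty)$ are extended by $0$.

\begin{lem}\label{planch}
If $\{T_t\}$ is bounded and $i\R\subset\rho(A)$, then
\begin{equation}\label{pl1}
a\int_\R\|R(a+i\xi)x\|^2\,d\xi\lesssim\|x\|^2
\end{equation}
uniformly in $a>0$. For an arbitrary $C_0$-semigroup on $X$, (\ref{pl1}) holds without the factor $a$ for each fixed $a>\omega_0$.
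\end{lem}

\begin{proof}
By (\ref{G}) and (\ref{res}),
$$\|R(z)x\|\le C|z|^{-1}\big(\|Rx\|+\|R(z)x\|\big)+\|JR(z)x\|.$$
If $|z|\ge2C$, the term $\|R(z)x\|$ on the right can be absorbed. On the compact set where $|z|\le2C$ and $\re z\ge0$, the resolvent is bounded. Hence
$$\|R(z)x\|\lesssim\frac{\|x\|}{1+|z|}+\|JR(z)x\|,\qquad\re z>0.$$
Since $JR(a+i\xi)x$ is the Fourier transform of $e^{-as}JT_sx$, Plancherel's theorem gives (\ref{pl1}). For the last statement, apply this to $e^{-\omega t}T_t$ with $\omega_0<\omega<a$.
\end{proof}

By Theorem \ref{banach}(a), one implication remains in each part.

\medskip
\noindent{\bf\em Proof of Theorem \ref{hilbert}(a):}
Let $A$ be a generator. Subtracting a constant from $A$, assume $\|T_t\|\lesssim e^{-t}$. We verify the condition with $\omega=0$. The term containing $x$ is covered by Lemma \ref{planch}. For the term containing $x^*$, it suffices by duality to prove that
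\begin{equation}\label{dual}
\Big\|\int_\R R(a+i\xi)g(\xi)\,d\xi\Big\|\lesssim a^{-1/2}
\end{equation}
for all $a>0$ and all compactly supported step functions $g:\R\to X$ with $\|g\|_{L^2}\le1$.

Write $z=a+i\xi$ and $\mu=|z|$. The resolvent identity gives
$$R(z)g(\xi)=\frac\mu zR(\mu)g(\xi)+R(z)h(\xi),\qquad h(\xi)=\frac{\mu-z}z\,AR(\mu)g(\xi).$$
Since $\|R(\mu)\|\lesssim1/\mu$ and $\int\mu^{-2}d\xi=\pi/a$, the integral of the first term is $\lesssim a^{-1/2}$. Also $\|h(\xi)\|\lesssim\|g(\xi)\|$ and $\|Rh(\xi)\|\lesssim\|g(\xi)\|/\mu$. Therefore
$$\|J\hat h\|_{L^2}\lesssim1,\qquad\sup_s\|R\hat h(s)\|\lesssim a^{-1/2}.$$
By Fubini's theorem and (\ref{G}),
\begin{align*}
\Big\|\int_\R R(z)h(\xi)\,d\xi\Big\|&=\Big\|\int_0^\infty e^{-as}T_s\hat h(s)\,ds\Big\|\\
&\lesssim\int_0^\infty e^{-(a+1)s}\big(a^{-1/2}+\|J\hat h(s)\|\big)\,ds\lesssim a^{-1/2}.
\end{align*}
This proves (\ref{dual}).
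\hfill$\square$

\medskip
\noindent{\bf\em Proof of Theorem \ref{hilbert}(b):}
After rescaling, $t=1$ and $z=0$. Assume that the operators $R_k=R(2\pi ik)$, $k\in\mathbb Z$, exist and are uniformly bounded. Fix $a>\omega_0$. The resolvent identity gives $\|R_ky\|\lesssim\|R(a+i\xi)y\|$ when $|\xi-2\pi k|\le1$. So, by Lemma \ref{planch},
\begin{equation}\label{pl2}
\sum_k\|R_ky\|^2\lesssim\|y\|^2,\qquad y\in X.
\end{equation}

Given $x\in X$, let $y=x-T_1x$ and $u(s)=T_sx$ for $0\le s\le1$. The $k$th Fourier coefficient of $u$ is $R_ky$. By (\ref{pl2}) and Parseval's identity, $\|Ju\|_{L^2}\lesssim\|y\|$. By (\ref{res}), the Fourier coefficients of $Ru(s)-(\frac12-s)Ry$ are $R^2y$ for $k=0$ and $-R_ky/(2\pi ik)$ for $k\ne0$. By (\ref{pl2}), the sum of their norms is $\lesssim\|y\|$, and so $\|Ru(s)\|\lesssim\|y\|$. Now (\ref{G}) gives $\|u\|_{L^2}\lesssim\|y\|$. Since $T_1x=T_{1-s}u(s)$ for every $s$, we conclude that
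$$\|x\|\le\|y\|+\|T_1x\|\lesssim\|y\|.$$
Thus $I-T_1$ is bounded below.

If $x^*$ annihilates the range of $I-T_1$, then it annihilates every Fourier coefficient $R_ky=(I-T_1)R_kx$ of the continuous function $u$. Hence $x^*(x)=x^*(u(0))=0$ for all $x$. So $I-T_1$ is invertible. The statement about $\omega_0$ follows because the spectral radius of $T_1$ is $e^{\omega_0}$.
\hfill$\square$

\medskip
\noindent{\bf\em Proof of Theorem \ref{hilbert}(c):}
We may assume $a=0>\omega_0$. If $\|R(i\xi)\|\to0$, then
$$\eta(h)=h+\sup_\xi|e^{ih\xi}-1|\,\|R(i\xi)\|\to0\qquad\text{as }h\to0^+.$$
Let $u(s)=sT_sx$ and $v(s)=u(s+h)-u(s)$. Then $\hat v(\xi)=(e^{ih\xi}-1)R(i\xi)^2x$, so Lemma \ref{planch} and Plancherel's theorem give $\|Jv\|_{L^2}\lesssim\eta(h)\|x\|$. Since $(Ru)'(s)=RT_sx-sT_sx$, we also have $\|Rv(s)\|\lesssim h\|x\|$. Fix $t>0$. By (\ref{G}),
$$\int_{t/2}^t\|v(s)\|\,ds\lesssim\eta(h)\|x\|.$$
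For $t/2\le s\le t$ we have $s(T_{t+h}-T_t)x=T_{t-s}v(s)-hT_{t+h}x$. Integrating, we get $\|T_{t+h}-T_t\|\lesssim\eta(h)$. This is right continuity. Left continuity follows from $T_t-T_{t-h}=T_{t/2-h}(T_{t/2+h}-T_{t/2})$.
\hfill$\square$

\medskip
\noindent{\bf\em Proof of Theorem \ref{hilbert}(d):}
Assume the resolvent estimate, and put $B=(-A)^{-\alpha}$. By Theorem \ref{banach}(b), $R(z)B$ is bounded on $\re z>0$, and it is enough to show that $\|T_tB\|=O(1/t)$. For $t\ge1$ let
$$u(s)=se^{-s/t}T_sBx,\qquad\hat u(\xi)=R(1/t+i\xi)^2Bx.$$
The constants below do not depend on $t$. By Lemma \ref{planch}, $\|\hat u\|_{L^2}^2\lesssim t\|x\|^2$. Hence $\|JR^ju\|_{L^2}^2\lesssim t\|x\|^2$ for each fixed $j$.

Fix an integer $k\ge\alpha$. Then $R^kR(z)$ is bounded on $\re z>0$, and (\ref{res}) gives $\|R^{k+1}R(z)\|\lesssim1/(1+|z|)$. With $n=2k+2$ it follows that $\|R^n\hat u(\xi)\|\lesssim(1+|\xi|)^{-2}\|x\|$, and so $\|R^nu(s)\|\lesssim\|x\|$. By (\ref{Gn}),
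$$\int_{t/2}^t\|u(s)\|^2\,ds\lesssim t\|x\|^2.$$
On this interval $\|u(s)\|\gtrsim t\|T_tBx\|$, since the semigroup is bounded. Therefore $\|T_tBx\|\lesssim\|x\|/t$.
\hfill$\square$

\section{Proof of Theorem \ref{adjoint} and its Corollary}\label{adjsec}

\noindent{\bf\em Proof of Theorem \ref{adjoint}:}
Suppose the semigroup is strongly continuous. For large $n$, the operator $U_n=I-nR(n)$ is the adjoint of an operator $V_n$ on $H^1$. We claim that, for some $n$,
$$\big\|(|V_ng|-n)^+\big\|_1\le1/8\qquad\text{whenever }g\in H^1,\ \|g\|_1\le1.$$
If not, choose for each $n$ a function $g_n$ for which this fails. Since $|\langle f,V_ng_n\rangle|\le\|U_nf\|_*\to0$ for every $f\in\BMOA$, the sequence $V_ng_n$ is weakly null in $L^1$. So it is uniformly integrable, a contradiction.

Fix such an $n$, and apply Lemma \ref{root} to $V_ng$ with $w=n$ and $V=\sqrt n$. This gives $\|U_nf\|_*\le\frac12\|f\|_*+2n\|f\|_2$, and hence
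\begin{equation}\label{G2}
\|f\|_*\lesssim\|Rf\|_*+\|f\|_2,\qquad f\in\BMOA,
\end{equation}
with $R=R(n)$. Replacing $f$ by $Af$ gives (\ref{crit}).

Conversely, assume (\ref{crit}) and let $R=R(\lambda)$ for a large $\lambda$. Applying (\ref{crit}) to $Rf$, and using $ARf=\lambda Rf-f$, we get (\ref{G2}). By the Hahn--Banach theorem, every bounded functional on BMOA then has the form
$$f\mapsto x^*(Rf)+\langle f,g\rangle,\qquad x^*\in\BMOA^*,\ g\in H^2.$$
Since the semigroup is adjoint, $t\mapsto RT_t$ is norm continuous and $t\mapsto\langle T_tf,g\rangle$ is continuous. So every orbit is weakly continuous. A weakly continuous semigroup is strongly continuous \cite[Theorem I.5.8]{EN}.
\hfill$\square$

\medskip

Here is how the theorem of \cite{AJS} for BMOA follows. Suppose $f\mapsto f\circ\phi_t$ is strongly continuous. By (\ref{G2}), inequality (\ref{mainT}) holds with $\|Jf\|=C\|f\|_2$. The functions $f_a(z)=(1-|a|^2)/(1-\bar az)$ are bounded by $2$ and tend to $0$ in $H^2$ as $|a|\to1$. Composition operators are bounded on $H^2$, so
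$$\limsup_{|a|\to1}\|f_a\circ\phi_t-f_a\|_*\lesssim t,\qquad 0\le t\le 1.$$
If $\phi_t$ is not the identity, it has a nontangential limit different from $\zeta$ at some $\zeta\in\partial\D$. As $a\to\zeta$ radially, $f_a\circ\phi_t$ tends to $0$ uniformly on the disk $|z-a|\le(1-|a|)/2$, while $(1-|a|^2)|f_a'(a)|\to1$. Cauchy's estimate and (\ref{bloch}) give $1\lesssim t$. So $\phi_t$ is the identity for all small $t$, and hence for all $t$.

\medskip
\noindent{\bf\em Proof of Corollary \ref{mult}:}
Suppose the conditions hold, with exceptional set $\Lambda$. By Paley's theorem, $\{T_t\}$ is the direct sum of a diagonal $C_0$-semigroup on $\ell^2(\Lambda)$ and a semigroup with bounded generator.

Conversely, suppose $\{T_t\}$ is a $C_0$-semigroup. It is adjoint to the semigroup of multipliers $(e^{t\overline{\lambda_n}})$ on $H^1$, so (\ref{crit}) holds for polynomials. Clearly $\re\lambda_n\le\log\|T_1\|$. Let $\Lambda=\{n:|\lambda_n|>K\}$ and $F=\Lambda\cap[2^k,2^{k+1})$, and put $f=\sum_{n\in F}z^n/\lambda_n$. By (\ref{bloch}) at $z=1-2^{-k-1}$ and by (\ref{crit}),
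$$|F|\lesssim\|Af\|_*\lesssim|F|/K+|F|^{1/2},$$
with constants independent of $k$ and $K$. For a large fixed $K$ this gives $|F|\lesssim1$. So $\Lambda$ is a finite union of lacunary sets.

If a polynomial $f$ has no coefficients in $\Lambda$, then $\|Af\|_2\le K\|f\|_*$, and (\ref{crit}) gives $\|Af\|_*\lesssim\|f\|_*$. Together with Paley's theorem, this shows that the sequence equal to $0$ on $\Lambda$ and to $\lambda_n$ elsewhere acts boundedly on the polynomials in BMOA. Passing to weak$^*$ limits of Fej\'er means, we see that it is a multiplier of BMOA.
\hfill$\square$

\section{Proofs of Theorems \ref{group} and \ref{example}}\label{groupsec}

\noindent{\bf\em Proof of Theorem \ref{group}:}
Let $\mathcal A$ be the convolution algebra of functions on $\R$ that are integrable against the weight $\max(\|T_t\|,\|T_{-t}\|)$. By the growth condition and the Beurling--Domar theorem \cite{Do}, $\mathcal A$ is a regular Banach algebra whose characters are $g\mapsto\hat g(\xi)$, $\xi\in\R$. The map $\pi(g)x=\int g(t)T_tx\,dt$ is a contractive homomorphism into $\mathcal L(X)$. The function $r(t)=e^{-t}\chi_{(0,\infty)}(t)$ lies in $\mathcal A$, with $\hat r(\xi)=1/(1+i\xi)$ and $\pi(r)=R(1)$. Let $C$ be the constant in (\ref{G}) for $R=R(1)$.

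Choose $k\in\mathcal A$ such that $\hat k$ has compact support and equals $1$ on $[-2C,2C]$. Put $W=I-\pi(k)$, and let $Z$ be the closure of $WX$. Since $\hat r$ has no zeros, regularity gives $k\in r*\mathcal A$. Hence
\begin{equation}\label{low}
(I-W)X\subset D(A).
\end{equation}
The closed ideal $\mathcal I=\{g:g*k=g\}$ contains every $g$ with $\hat g$ supported in $[-2C,2C]$. So its hull misses $(-2C,2C)$, and the spectral radius of $r$ in $\mathcal A/\mathcal I$ is at most $1/(2C)$. Also $\pi(\mathcal I)$ annihilates $Z$. Therefore, for large $n$, we have $C^n\|R^nx\|\le\|x\|/2$ for all $x\in Z$. By (\ref{Gn}), $Z$ has an equivalent Hilbert space norm, which we now use.

Let $L=(I-W)|_Z$, and let $E$ be the spectral projection of $LL^*$ for the interval $[0,1/4]$. Then $\|EL\|\le1/2$ and $(I-E)Z\subset LZ$. Put $H_1=EZ$ and $X_0=\ker(EW)$. The restriction of $EW:X\to H_1$ to $H_1$ is $I-EL$, which is invertible. Hence $X=X_0\oplus H_1$. If $x\in X_0$, then $Wx\in LZ$, so $x=(I-W)x+Wx$ lies in $(I-W)X$. By (\ref{low}), $X_0\subset D(A)$. By the closed graph theorem, $A$ is bounded on $X_0$.

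It remains to put $A$ in diagonal form. Let $Q$ be the projection onto $H_1$ along $X_0$. The operator $AQ$ is a bounded perturbation of $A$, so it generates a group, and this group fixes each point of $X_0$. The induced group on $X/X_0\cong H_1$ has generator $A_1=QA$, with domain $D(A)\cap H_1$. Take $\lambda\in\rho(A_1)$. By the closed graph theorem, $F=(I-Q)A(\lambda-A_1)^{-1}$ is bounded from $H_1$ to $X_0$. For $h\in D(A_1)$,
$$Ah=(I-F)A_1h+\lambda Fh.$$
Put $H_0=(I-F)H_1$ and $A_0=(I-F)A_1(I-F)^{-1}$. Then $X=X_0\oplus H_0$. For $x=x_0+(I-F)h\in D(A)$,
$$Ax-(0\oplus A_0)x=A(x_0-Fh)+\lambda Fh,$$
and the right side is a bounded function of $x$.
\hfill$\square$

\medskip

We build the semigroup of Theorem \ref{example} on a sequence space. For positive weights $w=(w_i)_{i\ge1}$, let $E_w$ be the space of sequences with finite norm
$$\|c\|=\max\Big\{\sup_i|c_i|,\ \Big(\sum_iw_i|c_i|^2\Big)^{1/2}\Big\}.$$
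The next proposition uses known constructions: the independent sums of M\"uller and Schechtman \cite{MS} for BMOA, and free independence, as in Junge \cite{Ju}, for $\mathcal L(\ell^2)$.

\begin{prop}\label{compl}
Each $E_w$ is isomorphic to a complemented subspace of BMOA and of $\mathcal L(\ell^2)$.
\end{prop}

\begin{proof}
On the coordinates with $w_i\ge1/2$, the supremum is dominated by a multiple of the sum, so these coordinates can be rescaled to have weight $1/2$. Up to isomorphism we may therefore assume $w_i=2^{-m_i}$ with integers $m_i\ge1$. In each case we find bounded operators $\alpha$ from $E_w$ and $\beta$ into $E_w$ with $\beta\alpha=I$.

Let $N_0=0$ and $N_i=m_1+\dots+m_i$. Let $\mathcal C_i$ be the set of dyadic intervals of length $2^{-N_i}$ on which the binary digits in places $N_{i-1}+1,\dots,N_i$ vanish. Their total length is $w_i$. Put $(\alpha c)_I=c_i$ for $I\in\mathcal C_i$, and $(\alpha c)_I=0$ for all other $I$. A dyadic interval $K$ with $2^{-N_l}\le|K|<2^{-N_{l-1}}$ contains no member of $\mathcal C_i$ for $i<l$. For $i>l$, the members of $\mathcal C_i$ cover the fraction $w_i$ of $K$. So $\|\alpha\|\le\sqrt2$ for the norm (\ref{dyadic}). Let $(\beta b)_i$ be the average of $b_I$ over $I\in\mathcal C_i$. Then $\|\beta\|\le1$ and $\beta\alpha=I$. This settles the case of BMOA.

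Next let $(s_i)$ be a free semicircular family with trace $\tau$. Choose continuous odd functions $h_i:\R\to[-1,1]$ so that $g_i=h_i(s_i)$ satisfies $\tau(g_i^2)=w_i$ and $\tau(|g_i|)\le2w_i$. Voiculescu's inequality (see \cite{Ju}) states that $\|\sum x_i\|\le\max\|x_i\|+2(\sum\tau(x_i^*x_i))^{1/2}$ for free $x_i$ of trace zero. Thus $\|\sum c_ig_i\|\le3\|c\|$ for finite sums. By \cite{HT}, for each $n$ there is a sequence of $n$-tuples of self-adjoint matrices along which the norm and normalized trace of every polynomial converge to their values at $(s_1,\dots,s_n)$. Approximating $h_i$ and $|h_i|$ by polynomials, we obtain self-adjoint matrices $G_1,\dots,G_n$, depending on $n$, such that
$$\Big\|\sum_{i\le n}c_iG_i\Big\|\le4\|c\|,\qquad\tr|G_i|\le3w_i,$$
and such that the Gram matrix of the $w_i^{-1/2}G_i$ is as close to the identity as we wish. Put $\alpha_nc=\sum_{i\le n}c_iG_i$ and $\beta_nx=(\tr(xG_i)/w_i)_{i\le n}$. We can then arrange that $\|\beta_n\|\le3$ and that $\beta_n\alpha_nc\to c$ coordinatewise. Let $\alpha c$ be the block diagonal operator $\bigoplus_n\alpha_nc$. If $x_n$ denotes the $n$th diagonal block of $x\in\mathcal L(\ell^2)$, let $\beta x$ be the coordinatewise limit of $\beta_nx_n$ along a free ultrafilter. Then $\|\beta\|\le3$ and $\beta\alpha=I$.
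\end{proof}

\begin{prop}\label{tree}
For some $w$ there is an analytic $C_0$-semigroup on $E_w$ for which (\ref{mr}) fails for every $p$.
\end{prop}

\begin{proof}
Let $\psi(z)=(1-z)^{-1/2}$, so that $|\arg\psi|<\pi/4$ in $\D$. For $f$ analytic in $\D$ put $|f|_0=\sup_k2^{-k}|\hat f(k)|$. Then $|f|_0\le\|f\|_2$. Since $\psi$ has positive coefficients, $|\psi f|_0\le\psi(1/2)|f|_0$. Let $r_n=1-4^{-n}$, so that $\psi(r_n)=2^n$. The functional $\ell_n(f)=(1-r_n^2)^{1/2}f(r_n)$ has norm $1$ on $H^2$. Splitting the Taylor series of $f$, we find constants $S_n\ge1$ with
\begin{equation}\label{split}
|\ell_n(f)|\le2^{-n}\|f\|_2+S_n|f|_0,\qquad f\in H^2.
\end{equation}
Fix integers $d_n\ge4^nS_n^2$.

\emph{The space.} We construct finite rooted trees of heights $N=1,2,\dots$, one after another, labelling the vertices by positive integers. The rule is recursive. To build a tree of height $h$, give its root the first unused label $v$. If $h>0$, then build $d_v$ trees of height $h-1$ in succession and attach their roots to $v$. We identify vertices with their labels. Labels increase along each branch, and if $c<c'$ are children of the same vertex, then all descendants of $c$ are less than $c'$.

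For a leaf $\nu$ of the tree of height $N$, let $\nu_0<\dots<\nu_N=\nu$ be its branch, and give $\nu$ the mass $p_\nu=\prod_{j<N}1/d_{\nu_j}$. The leaves of each tree have total mass $1$. The leaves whose branch passes through a given child of $v$ have total mass at most $1/d_v$. For a function $y$ on the set of all leaves, write $\|y\|_\bullet^2=\sum_\nu p_\nu|y_\nu|^2$.

Let $E$ consist of the pairs $(f,y)$, where $f=(f_{\nu,j})$ has one entry in $H^2$ for each leaf $\nu$ and each $j$ less than the height of its tree, with finite norm
$$\max\Big\{\sup_{\nu,j}|f_{\nu,j}|_0,\ \|F\|_\bullet,\ \|y\|_\bullet\Big\},\qquad F_\nu^2=\sum_j\|f_{\nu,j}\|_2^2.$$
The coordinates $2^{-k}\hat f_{\nu,j}(k)$, with weights $4^kp_\nu$, and $p_\nu^{1/2}y_\nu$, with weight $1$, give an isomorphism of $E$ with a space $E_w$.

\emph{The semigroup.} For $|\arg t|\le\pi/4$ define
\begin{gather*}
T_t(f,y)=\Big(\big(e^{-t\psi}f_{\nu,j}\big),\ \big(e^{-t2^\nu}y_\nu+(Q_tf)_\nu\big)\Big),\\
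(Q_tf)_\nu=\sum_j\big(e^{-t2^{\nu_j}}-e^{-t2^\nu}\big)\ell_{\nu_j}(f_{\nu,j}).
\end{gather*}
The semigroup law holds because $T_t$ multiplies $y_\nu-\sum_j\ell_{\nu_j}(f_{\nu,j})$ by $e^{-t2^\nu}$. We have $|e^{-t\psi}|\le1$ and $|e^{-t\psi}g-g|_0\le(e^{|t|\psi(1/2)}-1)|g|_0$. To see that $T_t$ is locally bounded and strongly continuous at $0$, it therefore suffices to show that $Q_t$ is uniformly bounded for $|t|\le1$ and that $\|Q_tf\|_\bullet\to0$ as $t\to0$.

Let $\|(f,0)\|\le1$ and $2^{-n}\le|t|<2^{1-n}$. Then
$$\big|e^{-t2^{\nu_j}}-e^{-t2^\nu}\big|\lesssim\min\{1,\ 2^{n-\nu_j},\ 2^{\nu-n}\}.$$
Among the indices $j$ with $\nu_{j+1}>n$, at most one has $\nu_j\le n$. So these indices contribute $\lesssim F_\nu$ to $(Q_tf)_\nu$. For the other indices we use (\ref{split}). The result is
\begin{equation}\label{Q}
|(Q_tf)_\nu|\lesssim F_\nu+\sum_v\Phi_{v,n}(\nu),
\end{equation}
with an absolute constant. Here $\Phi_{v,n}(\nu)=S_v\min\{1,2^{\nu-n}\}$ if the branch of $\nu$ passes through a child $c\le n$ of $v$, and $\Phi_{v,n}(\nu)=0$ otherwise.

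The leaves belonging to the last child $c\le n$ of $v$ have total mass at most $1/d_v$. The leaves belonging to earlier children satisfy $\nu<n$ and $p_\nu\le1/d_v$. Hence
$$\|\Phi_{v,n}\|_\bullet^2\le\frac{S_v^2}{d_v}\Big(1+\sum_{\nu<n}4^{\nu-n}\Big)\le2\cdot4^{-v}.$$
With (\ref{Q}), this shows that $Q_t$ is uniformly bounded. Each $v$ has finitely many descendants, so $\|\Phi_{v,n}\|_\bullet\to0$ as $n\to\infty$, and therefore $\sum_v\|\Phi_{v,n}\|_\bullet\to0$. Since also $(Q_tf)_\nu\to0$ for each $\nu$, (\ref{Q}) and dominated convergence give $\|Q_tf\|_\bullet\to0$.

Each coordinate of $T_t(f,y)$ is analytic in $t$, and the coordinate functionals span a norming subspace of $E^*$. So the locally bounded function $T_t$ is analytic in the open sector. Thus $\{T_t\}$ is an analytic $C_0$-semigroup. Let $A$ be its generator. An element $(f,y)$ supported at a single leaf $\nu$, with all $\psi f_{\nu,j}\in H^2$, lies in $D(A)$, and
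\begin{equation}\label{gen}
A(f,y)=\Big((-\psi f_{\nu,j})_j,\ -2^\nu y_\nu+\sum_j(2^\nu-2^{\nu_j})\ell_{\nu_j}(f_{\nu,j})\Big).
\end{equation}

\emph{Failure of maximal regularity.} Fix $N$, and let $\nu$ run over the leaves of the tree of height $N$. Put $\zeta_\nu=i2^\nu$ and
$$\mu_{\nu,j}=\frac{\zeta_\nu(2^\nu-2^{\nu_j})}{(\zeta_\nu+2^\nu)(\zeta_\nu+2^{\nu_j})},\qquad 0\le j<N.$$
Then $1/4\le|\mu_{\nu,j}|\le1$. Choose $f_{\nu,j}$ with $\|f_{\nu,j}\|_2=N^{-1/2}$ and $\mu_{\nu,j}\ell_{\nu_j}(f_{\nu,j})=|\mu_{\nu,j}|N^{-1/2}$. Define elements supported at $\nu$ by
$$x^\nu=\big((f_{\nu,j})_j,\,0\big),\qquad u^\nu=\Big(\Big(\frac{f_{\nu,j}}{\zeta_\nu+\psi}\Big)_j,\ \frac1{\zeta_\nu\sqrt N}\sum_j|\mu_{\nu,j}|\Big).$$
We have $|\zeta_\nu+\psi|\ge2^\nu/\sqrt2$ and $\nu>N$. By (\ref{gen}), $(\zeta_\nu-A)u^\nu=x^\nu$. The leaves under consideration have total mass $1$, so for unimodular numbers $\theta_\nu$,
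$$\Big\|\sum\theta_\nu x^\nu\Big\|\le1,\qquad\Big\|\sum\theta_\nu u^\nu\Big\|\le1,\qquad\Big\|\sum\theta_\nu\zeta_\nu u^\nu\Big\|\ge\frac{\sqrt N}4.$$
The function $u(s)=s\sum_\nu e^{\zeta_\nu s}u^\nu$ therefore satisfies $u(0)=0$ and
$$\|u'(s)-Au(s)\|\le2,\qquad\|u'(s)\|\ge\frac{s\sqrt N}4-1,\qquad0\le s\le1.$$
Since $N$ is arbitrary, (\ref{mr}) fails.
\end{proof}

\noindent{\bf\em Proof of Theorem \ref{example}:}
By Proposition \ref{compl}, the semigroup of Proposition \ref{tree} acts on a complemented subspace of BMOA, and on one of $\mathcal L(\ell^2)$. Extend it by the identity on a complement. The extension is analytic and fails (\ref{mr}). If its generator were $B+(0\oplus A_0)$ as in the statement, then $A_0$ would generate an analytic semigroup on a Hilbert space. By de Simon's theorem $0\oplus A_0$ would have maximal regularity, and then so would $B+(0\oplus A_0)$. This is a contradiction.
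\hfill$\square$

\end{document}
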